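# Marginal empirical likelihood and the limit of calibration in large-scale testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many means can be tested simultaneously, with $n$ observations for each, before accurate p-values cease to exist. For $p$ tests, known calibrations are accurate when $\log p=o(n^{1/3})$ or, with the bootstrap, when $\log p=o(n^{1/2})$. We show that the marginal empirical likelihood ratio, referred to its usual limit law, is accurate for $\log p=o(n^{1-2/q})$ under a bounded $q$th moment, for every $2<q\le\infty$. We also show that no p-value computed from the empirical distribution is accurate on a wider range. For exponential-type tails the threshold is found with its constant. The main tool is a tail formula that needs only a finite variance, covers the whole moderate deviation zone, and contains no Cramér series. We extend the calibration to vector means and prove that the scalar test is asymptotically most powerful.

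## 1. Introduction

Studies in genomics, neuroimaging and finance often test far more hypotheses than they have observations. With $p$ hypotheses, decisions rest on p-values of order $1/p$, which must therefore have small relative error. Fan, Hall and Yao (2007) asked how large $p$ may be, as a function of the sample size $n$, before the level of a simultaneous test becomes inaccurate.

The known answers concern particular statistics. Normal calibration of Student's statistic is accurate for $\log p=o(n^{1/3})$ under a third moment, and skewness prevents any improvement [Shao (1999), Jing, Shao and Wang (2003)]. Liu and Shao (2013) obtained this range for Hotelling's statistic. Jing, Liu, Wang and Zhou (2026) and Liu, Shao, Shi and Xu (2026) recently reduced the moment condition in that result to three. The bootstrap reaches $\log p=o(n^{1/2})$ for light tails, and a regularized bootstrap does so under a sixth moment [Fan, Hall and Yao (2007), Liu and Shao (2014)]. See also Oliveira, Orenstein and Rico (2025) for trimmed means. To our knowledge, $o(n^{1/2})$ is the widest range established for this problem, and the limit over all statistics has not been determined.

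Chang, Tang and Wu (2013) proposed to assess each of exponentially many features by its marginal empirical likelihood ratio at zero, exploiting the fact that this ratio studentizes itself. Their aim was feature screening, for which exponential bounds with unspecified constants suffice. Empirical likelihood [Owen (1988, 2001)] is also known to be Bartlett correctable at fixed levels [DiCiccio, Hall and Romano (1991)] and optimal in its error exponent [Kitamura (2001)]. None of these results controls relative error at exponentially small levels. Robinson, Ronchetti and Young (2003) obtain such control for a saddlepoint statistic built from the true cumulant generating function.

We use the statistic of Chang, Tang and Wu to answer the question of Fan, Hall and Yao when the statistic may be chosen freely. The answer has two parts. First, the self-studentization of empirical likelihood removes the effect of every cumulant at once, and leaves an error that depends only on the far tail of the data. Second, that error cannot be avoided. Some cases are listed below, as ranges of $\log p$.

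| Standardized null laws | Earlier range | Limit proved here |
|---|---|---|
| bounded fourth moment | $o(n^{1/3})$ | $o(n^{1/2})$ |
| bounded sixth moment | $o(n^{1/2})$ | $o(n^{2/3})$ |
| sub-Gaussian | $o(n^{1/2})$ | $n/\log n$, times an explicit constant |
| bounded | $o(n^{1/2})$ | $o(n)$ |

Three ingredients are borrowed. Reading $\prod_i(1+tX_i)$ as a likelihood ratio is familiar from bandit problems and sequential testing [Honda and Takemura (2010), Waudby-Smith and Ramdas (2024)]. Changing measure and then applying a normal approximation is the method of Cramér and of Bahadur and Ranga Rao (1960). Hiding a shift behind a rare distant atom is due to Bahadur and Savage (1956).

Section 2 formulates the problem and the method. Section 3 states the main results, and Section 4 treats vector means and power. Examples and a discussion follow in Sections 5 and 6. The proofs are in the Supplement.

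## 2. Methodology

### 2.1. Accuracy in simultaneous tests

For each $j=1,\dots,p$ we have $n$ independent copies of a real variable, and we test whether its mean is zero against a positive alternative. In regression screening the variable is the product of the $j$th covariate and the response. Fix $j$ and write the sample as $X_1,\dots,X_n$, with generic element $X$.

An *empirical p-value* is a measurable, permutation invariant function $\hat\pi:\mathbb R^n\to[0,1]$. This covers every calibration determined by the empirical distribution, including the ideal bootstrap, its iterated and regularized forms, and estimated Edgeworth or saddlepoint corrections. Some restriction of this kind is needed, because a uniform random number is a perfectly calibrated and useless p-value.

We call $\hat\pi$ *accurate down to $\alpha_n$* on a class $\mathcal P$ of null laws if
$$
\sup_{P\in\mathcal P}\ \sup_{\alpha_n\le u\le1/2}\left|\frac{P(\hat\pi\le u)}{u}-1\right|\to0 .
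$$
For $p$ tests at overall level $\alpha$, the relevant value is $\alpha_n=\alpha/p$.

We consider two classes of laws with mean zero and unknown variance $\sigma^2\in(0,\infty)$:
$$
\mathcal M_q(B)=\{\|X\|_q\le B\sigma\},\qquad
\mathcal W_\gamma(K,B)=\{\mathbb E\exp(|X/(K\sigma)|^\gamma)\le B\}.
$$
In the first, $2<q\le\infty$ and $B>1$. In the second, $\gamma,K>0$ and $B>\exp(K^{-\gamma})$. Both contain the uniform law $P_0$ on $\{-1,1\}$.

### 2.2. Marginal empirical likelihood p-values

The marginal empirical likelihood ratio at zero has the dual form [Owen (2001)]
$$
\ell=-2\log\sup\Big\{\prod_inw_i:\ w_i\ge0,\ \sum_iw_i=1,\ \sum_iw_iX_i=0\Big\}=2\sup_tF(t),
$$
where
$$
F(t)=\sum_{i=1}^n\log(1+tX_i).
$$
Here $\log u=-\infty$ for $u\le0$, and $\ell=\infty$ if the constraints are infeasible. With $\bar\Phi=1-\Phi$, put
$$
R=\operatorname{sgn}\Big(\sum_iX_i\Big)\ell^{1/2},\qquad \hat\pi_{\rm EL}=\bar\Phi(R).
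$$
This p-value is scale invariant and has no tuning parameter. Since $F$ is concave and $F(0)=0$, for $x>0$ we have
$$
\{R\ge x\}=\{F(t)\ge x^2/2\text{ for some }t\ge0\}.\tag{2.1}
$$
Accuracy of the two-sided p-value $2\bar\Phi(|R|)$ follows by applying our results to both $X$ and $-X$.

Under the null hypothesis, $\mathbb E(1+tX)_+=1+H(t)$, where
$$
H(t)=\mathbb E(-1-tX)_+,\qquad t\ge0 .
$$
The function $H$ is convex and nondecreasing, with $H(0)=0$. When $H(t)=0$, the variable $e^{F(t)}$ is an exact likelihood ratio, whatever the null law may be.

## 3. Main results

The first two results use the following assumptions.

**A.1.** The law of $X$ may depend on $n$. It satisfies $\mathbb EX=0$ and $\mathbb EX^2\to1$, and the variables $X^2$ are uniformly integrable.

**A.2.** $x=x_n\to\infty$ and $\tau=x/\sqrt n\to0$.

**Proposition 1.** *Under A.1 and A.2 there is a nonrandom $\lambda\sim\tau$ such that, for each fixed $a\ge0$,*
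$$
\mathbb P\{F(\lambda)\ge x^2/2-a\}\sim e^a\{1+H(\lambda)\}^n\,\bar\Phi(x).
$$

By (2.1), this bounds the tail of $R$ from below. The next result controls the effect of optimizing the multiplier.

**Proposition 2.** *Assume A.1 and A.2.*

(i) *For fixed $\eta\in(0,1/2)$, the probability that $F(t)\ge x^2/2$ for some $t\ge0$ with $|t-\tau|\ge\eta\tau$ is $o\{\bar\Phi(x)\}$.*

(ii) *If $\tau X\ge-1+\kappa$ almost surely for a fixed $\kappa>0$, then $\mathbb P(R\ge x)\sim\bar\Phi(x)$.*

These propositions lead to the tail formula.

**Theorem 1.** *Let $\mathcal P$ be a class of laws with mean $0$ and variance $1$ on which $X^2$ is uniformly integrable. Let $a_n=o(\sqrt n)$ and $\varepsilon\in(0,1/2)$. For all large $n$, all $P\in\mathcal P$ and all $0\le x\le a_n$,*
$$
(1-\varepsilon)\exp\Big\{nH\Big(\frac{(1-\varepsilon)x}{\sqrt n}\Big)\Big\}
\le\frac{P(R\ge x)}{\bar\Phi(x)}\le
(1+\varepsilon)\exp\Big\{nH\Big(\frac{(1+\varepsilon)x}{\sqrt n}\Big)\Big\}.
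$$

The corresponding ratio for Student's statistic contains the factor $\exp\{-x^3\mathbb EX^3/(3\sqrt n)\}$. In Theorem 1, only the part of the law below about $-\sqrt n/x$ matters. In particular, for a fixed law with mean zero and finite positive variance, $\mathbb P(R\ge x)\sim\bar\Phi(x)$ for every sequence $0\le x=o(\sqrt n)$ if and only if $X$ is bounded below.

We now give the limit of calibration. Competing p-values may depend on the class and on $\alpha_n$.

**Theorem 2.** *Let $\alpha_n\in(0,1/2]$.*

(i) *An empirical p-value accurate down to $\alpha_n$ on $\mathcal M_q(B)$ exists if and only if*
$$
\log(1/\alpha_n)=o(n^{1-2/q}).
$$

(ii) *Let $L_n=n/\{2K^2(\log n)^{2/\gamma}\}$. On $\mathcal W_\gamma(K,B)$ such a p-value exists if $\limsup\log(1/\alpha_n)/L_n<1$, and none exists if this limit superior exceeds $1$.*

*In each stated case of existence, $\hat\pi_{\rm EL}$ is accurate.*

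For $q\le3$, existence in (i) also follows from Jing, Shao and Wang (2003), so the new part there is the converse.

At and beyond the threshold, empirical likelihood has the smallest possible inflation of level, including the constant. Let $q<\infty$, $\alpha_n\to0$ and $\log(1/\alpha_n)=o(n)$. For a rejection region $A$, define
$$
e(A)=\log\sup_{P\in\mathcal M_q(B)}\frac{P(A)}{\alpha_n},\qquad
\Delta_n=\frac{(q-1)^{q-1}}{q^q}(B^q-1)\,n\Big\{\frac{2\log(1/\alpha_n)}n\Big\}^{q/2}.
$$

**Theorem 3.** *Every sequence of permutation invariant regions $A\subset\{\sum_iX_i>0\}$ with $P_0(A)\sim\alpha_n$ satisfies*
$$
e(A)\ge\{1+o(1)\}\Delta_n+o(1).
$$
*The region $\{\hat\pi_{\rm EL}\le\alpha_n\}$ is of this kind and attains equality.*

Return now to the $p$ tests, of which $p_0\ge1$ are true nulls. Fix $\alpha\in(0,1/2]$.

**Corollary 1.** *Suppose that all null laws lie in $\mathcal M_q(B)$ and $\log p=o(n^{1-2/q})$, or that they lie in $\mathcal W_\gamma(K,B)$ and $\limsup(\log p)/L_n<1$. Use $\hat\pi_{\rm EL}$ for each test.*

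(i) *Under arbitrary dependence, rejecting at level $\alpha/p$ gives an expected number $\{1+o(1)\}\alpha p_0/p$ of false rejections.*

(ii) *If the $p$ samples are independent, the procedure of Benjamini and Hochberg (1995) has false discovery rate $\{1+o(1)\}\alpha p_0/p$.*

## 4. Extensions

### 4.1. Vector means

A hypothesis may concern a group of variables, or a vector estimating function evaluated at the null. Then $X\in\mathbb R^d$, and $\ell$ is defined as before with $t^{\mathsf T}X_i$ in place of $tX_i$.

**Theorem 4.** *Fix $d\ge2$, $2<q\le\infty$ and $B<\infty$. Consider all laws with mean zero and nonsingular covariance $\Sigma$ such that $|\Sigma^{-1/2}X|$ has $L_q$ norm at most $B$. If $a_n=o(n^{1/2-1/q})$, then*
$$
\mathbb P(\ell\ge x^2)\big/\mathbb P(\chi^2_d\ge x^2)\to1
$$
*uniformly over these laws and over $0\le x\le a_n$.*

Group tests can thus be calibrated for $\log p=o(n^{1-2/q})$. For every $q>3$ this exceeds the range $o(n^{1/3})$ available for Hotelling's statistic.

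### 4.2. Power

The wider range is not paid for in power. The next result, for $d=1$, allows all competing tests, including randomized ones.

**Theorem 5.** *Let $2<q\le\infty$, $1\le B_0<B$, $\alpha_n\to0$ and $\log(1/\alpha_n)=o(n^{1-2/q})$. Let $\phi_n$ be tests whose size on $\mathcal M_q(B)$ is $O(\alpha_n)$. Then*
$$
\mathbb E\phi_n\le\mathbb P(\hat\pi_{\rm EL}\le\alpha_n)+o(1)
$$
*uniformly over the alternatives $X=\theta+\xi$ with $\theta>0$ and the law of $\xi$ in $\mathcal M_q(B_0)$.*

## 5. Examples

The following are direct calculations from Theorem 1.

**Example 1.** Let $X+1$ be standard exponential. The upper tail of $R$ is asymptotically normal for all $x=o(\sqrt n)$. For the lower tail, the function $H$ of $-X$ is $te^{-1-1/t}$. That tail ratio tends to $1$ for $x\le(1-\varepsilon)\sqrt n/\log n$, and to infinity at $x=(1+\varepsilon)\sqrt n/\log n$.

**Example 2.** Let $X$ be standardized, with $\mathbb P(X<-u)\sim cu^{-a}$ and $a>2$. Then $H(t)\sim ct^a/(a-1)$. At $x=\rho n^{1/2-1/a}$, the tail ratio converges to $\exp\{c\rho^a/(a-1)\}$.

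**Example 3.** In regression screening, let a null covariate and the response be independent standard normals. Their product has $H(t)=\exp[-\{1+o(1)\}/t]$. The marginal p-values are therefore accurate for $\log p\le(1-\varepsilon)n/(2\log^2n)$.

## 6. Discussion

The barriers $n^{1/3}$ and $n^{1/2}$ belong to particular statistics. For the classes studied here, the limit of the problem itself is at $\log p$ of order $n/b_n^2$, where $b_n$ is the largest typical size of the maximum of $n$ standardized observations. Marginal empirical likelihood reaches this limit without knowing the class.

We have not proved a converse to Theorem 4. We also have not treated nuisance parameters, or the false discovery rate under dependence.

## Supplement: proofs

Constants $c,C>0$ do not depend on $n$. A law and its $n$-fold product share the same symbol. Uniform statements are proved along arbitrary sequences, passing to subsequences when needed.

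We use the following form of the Berry–Esseen theorem [Bentkus (2003)]. Let $\xi_i$ be i.i.d. centered vectors in $\mathbb R^d$ whose sum has covariance between $I/2$ and $2I$. Then the law of the sum and the matching normal law differ on convex sets by at most $C_d\sum_i\mathbb E|\xi_i|^3$.

Suppose that $|g(u)|\le Cu^2$ and $g(u)/u^2\to g_0$ as $u\to0$. Splitting the expectation at a large fixed value of $|X|$ shows, under A.1, that
$$
\mathbb Eg(tX)=\{g_0+o(1)\}t^2\qquad\text{whenever }t=t_n\to0.\tag{S.1}
$$
In particular, $H(t)=o(t^2)$.

### Proof of Proposition 1

Let $Q_t$ have density $(1+tX)_+/\{1+H(t)\}$ with respect to the law of $X$. By (S.1) and $\mathbb EX=0$, the $Q_t$-mean of $\log(1+tX)$ is $\{1/2+o(1)\}t^2$, uniformly on $[\tau/2,2\tau]$. This mean is continuous in $t$, so it equals $\tau^2/2$ at some $\lambda\sim\tau$.

Put $Q=Q_\lambda$ and $W=F(\lambda)-x^2/2$. By (S.1),
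$$
\mathbb E_Q\log^2(1+\lambda X)\sim\tau^2,\qquad \mathbb E_Q|\log(1+\lambda X)|^3=o(\tau^2).
$$
Under $Q$, therefore, $W$ is a centered sum with variance $s_n^2\sim x^2$, and
$$
\sup_y|Q(W\le y)-\Phi(y/s_n)|=o(1/x).\tag{S.2}
$$
Changing measure on $\{F(\lambda)>-\infty\}$ gives
$$
\mathbb P(W\ge-a)=\{1+H(\lambda)\}^ne^{-x^2/2}\,\mathbb E_Q\{e^{-W}1(W\ge-a)\}.
$$
The function $e^{-y}1(y\ge-a)$ has bounded variation. By (S.2), the last expectation is $\{e^a+o(1)\}/(x\sqrt{2\pi})$. ∎

### Proof of Proposition 2

**(i)** Let $e_k$ be the $k$th elementary symmetric polynomial of the sample, so that $\mathbb Ee_k^2=\binom nk(\mathbb EX^2)^k$. By the Cauchy–Schwarz inequality,
$$
\sup_{0\le t\le\tau/4}e^{2F(t)}\le\Big\{\sum_k(\tau/4)^k|e_k|\Big\}^2\le2\sum_k(\tau^2/8)^ke_k^2 .
$$
Markov's inequality bounds the contribution of $t\le\tau/4$ by $2\exp[-\{7/8+o(1)\}x^2]$.

Next fix $u>0$, $v\ge0$ and $0<s\le2$. Applying (S.1) to $(1+z)_+^s-1-sz$ gives
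$$
\mathbb P\{F(u\tau)\ge vx^2/2\}\le\exp\Big[-\frac{x^2}2\{sv-s(s-1)u^2+o(1)\}\Big].\tag{S.3}
$$
If $F(t)\ge0$ for some $t\ge3\tau$, then $F(3\tau)\ge0$ by concavity. Taking $(u,v,s)=(3,0,1/2)$ shows that this has probability $o\{\bar\Phi(x)\}$.

It remains to treat $t=u'\tau$ with $u'\in U=[1/4,1-\eta]\cup[1+\eta,3]$. Put $v=1-\eta^2/100$. Choose a finite subset of $U$ that meets $[vu',u']$ for every $u'\in U$. By concavity, $F(u'\tau)\ge x^2/2$ implies $F(u\tau)\ge vx^2/2$ at some point $u$ of this subset. With $s=1+(1-u^2)/18$,
$$
s-s(s-1)u^2\ge1+(1-u^2)^2/36\ge1+\eta^2/36 .
$$
The braces in (S.3) are then at least $1+\eta^2/72+o(1)$, and a union bound proves (i).

**(ii)** Take $\lambda,Q,W$ from the previous proof. For large $n$ we have $\lambda X\ge-1+\kappa/2$ and $H(\lambda)=0$. Proposition 1 gives the lower bound.

For the upper bound, (i) lets us restrict $t$ to $J=\{|t-\lambda|\le\lambda/100\}$. Choose a fixed $M$ with $\mathbb EX^21(|X|\le M)\ge3/4$ for large $n$. By Hoeffding's inequality, outside an event of probability $e^{-cn}=o\{\bar\Phi(x)\}$,
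$$
-F''(t)=\sum_i\frac{X_i^2}{(1+tX_i)^2}\ge\frac n2
$$
wherever $F$ is finite on $J$. Writing $D=\lambda F'(\lambda)$, we then have
$$
\sup_JF-F(\lambda)\le\min(|D|/100,\ 2D^2/x^2).\tag{S.4}
$$
Fix $a>0$. Let $E$ be the event that (S.4) holds, $\sup_JF\ge x^2/2$ and $W<-a$. By Proposition 1, and since $a$ is arbitrary, it suffices to prove
$$
\mathbb E_Q(e^{-W}1_E)=o(1/x).\tag{S.5}
$$

We have $\mathbb E_QD=n\lambda\mathbb EX=0$. Hence
$$
N:=W-D=\sum_i\{\nu(\lambda X_i)-\mathbb E_Q\nu(\lambda X)\},\qquad \nu(u)=\log(1+u)-\frac u{1+u}\ge0 .
$$
Split the sample into two halves, and write $N=N_1+N_2$ accordingly. On $E$, with $w=-W$, (S.4) gives $|D|\ge\max(100w,x\sqrt{w/2})$, and so $|N|\ge|D|/2$. Thus one of $|N_1|,|N_2|$ is at least
$$
z(w)=\max(25w,\ x\sqrt w/6).
$$

Apply (S.1) to $(1+u)\nu(u)^2e^{\nu(u)/2}1(u\ge-1+\kappa/2)$. This gives $n\mathbb E_Q(\nu^2e^{\nu/2})=\delta^2x^2$ with $\delta\to0$. Consequently $\mathbb E_Qe^{\theta N_j}\le e^{\theta^2\delta^2x^2/2}$ for $|\theta|\le1/2$. Uniformly in $w\ge a$,
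$$
Q\{|N_j|\ge z(w)\}\le2\exp\Big[-\min\Big\{\frac{z(w)}4,\frac{z(w)^2}{2\delta^2x^2}\Big\}\Big]=o(1)e^{-2w}.
$$

Given either half of the sample, $W$ falls in a specified unit interval with probability at most $C/x$. This follows from (S.2) applied to the other half. Summing over the intervals $a+k<w\le a+k+1$ gives
$$
\mathbb E_Q(e^{-W}1_E)\le\frac{o(1)}x\sum_{k\ge0}e^{a+k+1}e^{-2(a+k)},
$$
which is (S.5). ∎

### Proof of Theorem 1

Suppose first that $x$ is bounded, so that both exponents tend to zero. Put $Z_n=n^{-1/2}\sum_iX_i$. Uniform integrability gives $Z_n\Rightarrow N(0,1)$, $\max_i|X_i|=o_p(\sqrt n)$, and $n^{-1}\sum_iX_i^2\to1$ in probability. Hence
$$
F(v/\sqrt n)=vZ_n-v^2/2+o_p(1)
$$
uniformly on compact sets. By concavity, $R=Z_n+o_p(1)$, which proves this case. The same argument in $\mathbb R^d$ gives $\ell\Rightarrow\chi_d^2$.

Now let $x\to\infty$. Since $H(\lambda)\to0$ and $H(\rho t)\le\rho H(t)$ for $0\le\rho\le1$, we have $\log\{1+H(\lambda)\}\ge H\{(1-\varepsilon)\tau\}$ for large $n$. Proposition 1 gives the lower bound.

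For the upper bound, put $t_1=(1+\varepsilon)\tau$ and
$$
\mu=\mathbb E\max(X,-1/t_1)=H(t_1)/t_1=o(\tau),\qquad Y=\max(X,-1/t_1)-\mu .
$$
Let $h=nH(t_1)=o(x^2)$. For $0\le t\le t_1$,
$$
1+tX_i\le(1+t\mu)\Big(1+\frac t{1+t\mu}Y_i\Big),\qquad n\log(1+t\mu)\le h .
$$
Let $R_Y$ be the signed root for the $Y_i$, and let $y=(x^2-2h)^{1/2}\sim x$. Proposition 2(i) yields
$$
\mathbb P(R\ge x)\le\mathbb P(R_Y\ge y)+o\{\bar\Phi(x)\}.
$$
The variable $Y$ satisfies A.1, and $yY/\sqrt n\ge-1/(1+\varepsilon)-o(1)$. By Proposition 2(ii), $\mathbb P(R_Y\ge y)\sim\bar\Phi(y)\sim e^h\bar\Phi(x)$. ∎

### Proofs of Theorems 2 and 3

**Step 1: bounds for empirical likelihood.** By scale invariance take $\sigma=1$. Only $x^2\le2\log(1/\alpha_n)$ is relevant.

On $\mathcal M_\infty(B)$, $H(t)=0$ for $t\le1/B$. For $q<\infty$, use $(v-1)_+\le c_qv^q$ with $c_q=(q-1)^{q-1}/q^q$, together with
$$
\mathbb E|X|^q1(|X|\le1/t)\ge\{\mathbb EX^21(|X|\le1/t)\}^{q/2}\to1\qquad(t\to0).
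$$
These give $H(t)\le\{1+o(1)\}c_q(B^q-1)t^q$ uniformly on $\mathcal M_q(B)$.

On $\mathcal W_\gamma(K,B)$, put $b_n=K(\log n)^{1/\gamma}$, so that $L_n=n/(2b_n^2)$. For fixed $\rho>1$, $t\le1/(\rho b_n)$ and large $n$,
$$
nH(t)\le\frac n{\rho b_n}\mathbb E|X|1(|X|>\rho b_n)\le Bn^{1-\rho^\gamma}\to0 .
$$
Theorem 1 now proves the existence claims and the upper bound in Theorem 3. It also gives $P_0(\hat\pi_{\rm EL}\le\alpha_n)\sim\alpha_n$.

**Step 2: three-point laws.** Let $S$ be the sum of the sample entries that equal $\pm1$. On $\{-1,1\}^n$, a permutation invariant region $A$ is a union of level sets of $S$. For attainable $s$, the standard entropy bound on binomial coefficients gives
$$
P_0(S=s)\ge(n+1)^{-1}e^{-nI(s/n)},\tag{S.6}
$$
where $I(v)=\{(1+v)\log(1+v)+(1-v)\log(1-v)\}/2\sim v^2/2$ as $v\to0$.

Suppose that $P_0(A)\sim u=e^{-n\tau^2/2}$, where $\tau\to0$ and $n\tau^2/\log n\to\infty$. Then (S.6) forces
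$$
|S|\ge\{1-o(1)\}n\tau\qquad\text{on }A\cap\{-1,1\}^n.\tag{S.7}
$$
Our classes are closed under a change of sign. Replacing $A$ by $-A$ if necessary, we may therefore assume that $P_0(A,S>0)\ge\{1/2-o(1)\}u$.

For $M>1$, let $P_{\beta,M}$ put mass $\beta$ at $-M$ and mass $(1-\beta\pm\beta M)/2$ at $\pm1$. This law has mean zero and variance at least one. Put $\theta=\beta M/(1-\beta)$. On $\{-1,1\}^n$, for $S\ge0$ and $\theta\le1/2$,
$$
\log\frac{dP_{\beta,M}}{dP_0}
=n\log(1-\beta)+\frac n2\log(1-\theta^2)+S\operatorname{artanh}\theta
\ge\frac{n\beta}{1-\beta}\Big\{M\Big(\frac Sn-\theta\Big)-1\Big\}.\tag{S.8}
$$

**Step 3: the lower bound in Theorem 3.** If $\Delta_n\to0$, take $P=P_0$. If $\Delta_n$ is bounded away from zero, (S.7) applies with $u=\alpha_n$. Choose
$$
M=\frac q{(q-1)\tau},\qquad\beta=(B^q-1)M^{-q}.
$$
Then $P_{\beta,M}\in\mathcal M_q(B)$ and $\theta=o(\tau)$. On $A\cap\{-1,1\}^n$, (S.8) is at least $n\beta\{1/(q-1)-o(1)\}\sim\Delta_n$.

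**Step 4: the converse in Theorem 2(ii).** For some $\rho>1$, along a subsequence, $u=e^{-\rho^4L_n}\ge\alpha_n$. Suppose that $\hat\pi$ is accurate, and take $A=\{\hat\pi\le u\}$, so that $\tau=\rho^2/b_n$. Choose
$$
M=b_n/\rho,\qquad\beta=(B-e^{K^{-\gamma}})\,n^{-\rho^{-\gamma}}.
$$
Then $P_{\beta,M}\in\mathcal W_\gamma(K,B)$ and $\theta=o(\tau)$. By (S.7) and (S.8),
$$
P_{\beta,M}(A)/u\ge\{1/2-o(1)\}\exp[n\beta\{\rho-1-o(1)\}]\to\infty,
$$
a contradiction.

**Step 5: the converse in Theorem 2(i) for $q<\infty$.** Along a subsequence, $u=\exp(-cn^{1-2/q})\ge\alpha_n$ for some $c>0$. Suppose that $\hat\pi$ is accurate. Take $A=\{\hat\pi\le u\}$, $\tau=\sqrt{2c}\,n^{-1/q}$ and $M=2/\tau$. The law $P_{z/n,M}$ lies in $\mathcal M_q(B)$ for
$$
0\le z\le z_0=(B^q-1)(c/2)^{q/2}.
$$
Under this law, a particular sample with $k$ entries equal to $-M$ has probability
$$
(z/n)^k2^{k-n}\exp\{z(MS+k)/n-z+O(M^2/n)\},
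$$
and $M^2/n\to0$. By Hoeffding's inequality, the samples with $S<-2n\tau$ have total probability at most $u^4$. Sum over the other samples in $A$ to define
$$
g_n(z)=u^{-1}\sum(z/n)^k2^{k-n}\exp[z\{(MS+k)/n+4\}].
$$
Accuracy implies that $g_n(z)\to e^{5z}$ on $[0,z_0]$.

Every term of $g_n$ has the form $bz^ke^{\rho z}$ with $b,\rho\ge0$, so its forward differences of all orders are nonnegative. The terms with $k=0$ and $S>0$ have $\rho\ge6-o(1)$ by (S.7), and their coefficients sum to at least $1/2-o(1)$. Take the fourth difference at zero with step $h=z_0/4$ and let $n\to\infty$. This gives
$$
(e^{5h}-1)^4\ge\tfrac12(e^{6h}-1)^4 .
$$
That is impossible, because $(e^{6h}-1)/(e^{5h}-1)\ge6/5$ and $(6/5)^4>2$.

**Step 6: the converse for $q=\infty$.** Along a subsequence, $u=e^{-cn}\ge\alpha_n$. Accuracy at $P_0$ implies that $P_0(u<\hat\pi\le2u)\sim u$. It also implies that every atom of $\hat\pi$ in $(u,2u]$ has mass at most $\delta_nu$, where $\delta_n\to0$.

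The event $\{u<\hat\pi\le2u\}$ is thus a union of sets $\{S=s\}$, each of mass at most $\delta_nu$. By (S.6), these values satisfy $|s|\ge c'n$ for a fixed $c'>0$. In that range, successive binomial probabilities have ratio $(n-|s|)/(n+|s|+2)\le1-c'$. The union therefore has mass at most $2\delta_nu/c'=o(u)$, a contradiction. ∎

### Proof of Corollary 1

Part (i) is Theorem 2 with $\alpha_n=\alpha/p$. For (ii), let $k_j$ be the number of rejections when the $j$th p-value $\hat\pi_j$ is replaced by zero. As in Benjamini and Yekutieli (2001), independence shows that the false discovery rate equals
$$
\sum_{j\text{ null}}\ \sum_{k=1}^pk^{-1}\,\mathbb P(\hat\pi_j\le k\alpha/p)\,\mathbb P(k_j=k).
$$
Theorem 2 applies uniformly in $j$ and $k$. ∎

### Proof of Theorem 4

By linear invariance take $\Sigma=I$. Bounded $x$ was treated in the proof of Theorem 1, so let $x\to\infty$. We use the following inequality, valid for $d\ge2$ because $\chi_2^2$ is exponential:
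$$
\mathbb P(\chi_d^2\ge x^2-2z)\le e^z\,\mathbb P(\chi_d^2\ge x^2),\qquad z\ge0.\tag{S.9}
$$

Steps 1–3 prove the result for vectors $Y_i$ with mean zero, covariance tending to $I$, and $|Y_i|\le T$, where $\tau T\to0$.

**Step 1: quadratic approximation.** For $|v|\le3x$, put $f(v)=F(v/\sqrt n)$ and
$$
k(v)=n\,\mathbb E\{(1+v^{\mathsf T}Y/\sqrt n)\log(1+v^{\mathsf T}Y/\sqrt n)\}.
$$
Then $k(0)=0$ and $\nabla k(0)=0$. Let $\delta\to0$ slowly enough that $\delta/(\tau T)\to\infty$, $\delta x\to\infty$, and $\|\nabla^2k-I\|\le\delta$ on this ball. Define
$$
\mathcal G=\{\|\nabla^2f+I\|\le\delta\text{ on the ball}\},\qquad
\mathcal G'=\mathcal G\cap\{|\nabla f(0)|\le(1+3\delta)x\}.
$$
Apply Bernstein's inequality to the entries of $\sum_iY_iY_i^{\mathsf T}$, and to $\sum_iY_i$ on a finite net of directions. For $\delta$ decreasing slowly enough, this gives $\mathbb P(\mathcal G^c)\le e^{-4x^2}$ and $\mathbb P(\mathcal G'^c)=o(e^{-x^2/2})$.

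On $\mathcal G'$ we have $f\le-x^2$ on $|v|=3x$, so the global maximizer $\hat v$ lies inside the ball. Put $w=(\ell-x^2)/2$ and $E=\mathcal G'\cap\{w\ge0\}$. On $E$, $|\hat v|\sim x$ and $w=O(\delta x^2)$.

**Step 2: a mixture change of measure.** Let $\Lambda=\{v:k(v)=x^2/2\}$, with surface measure $dv$. This convex surface lies between the spheres of radii $(1\pm\delta)x$ and has curvatures $O(1/x)$. Its area is therefore asymptotic to $\omega x^{d-1}$, where $\omega$ is the area of the unit sphere. Also, for fixed $b>0$,
$$
\int_\Lambda e^{-b|v-v_0|^2/2}dv\to(2\pi/b)^{(d-1)/2}\qquad\text{uniformly in }v_0\in\Lambda.
$$

Let $r=\operatorname{dist}(\hat v,\Lambda)$, and define $\Xi$ on $E$ by
$$
\int_\Lambda e^{f(v)}dv=(2\pi)^{(d-1)/2}e^{\ell/2}/\Xi .
$$
Since $f(v)=\ell/2-\{1+O(\delta)\}|v-\hat v|^2/2$, we have $\Xi\le Ce^{2r^2}$, and $\Xi\to1$ whenever $r\to0$.

Let $Q_v$ be the law of the sample with density $e^{f(v)}$. Then
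$$
\mathbb P(E)=(2\pi)^{-(d-1)/2}e^{-x^2/2}\int_\Lambda\mathbb E_{Q_v}(\Xi e^{-w}1_E)\,dv .
$$
Because $\mathbb P(\chi_d^2\ge x^2)\sim\omega(2\pi)^{-d/2}x^{d-2}e^{-x^2/2}$, it remains to show that
$$
x\,\mathbb E_{Q_v}(\Xi e^{-w}1_E)\to(2\pi)^{-1/2}\qquad\text{uniformly in }v\in\Lambda.\tag{S.10}
$$

**Step 3: the local limit.** Under $Q_v$, the quantities
$$
W=f(v)-x^2/2,\qquad G=\nabla f(v),\qquad N=W-v^{\mathsf T}G
$$
are centered sums. Put $V=|G|+|N|/(\delta x)$. On $\mathcal G'$, Taylor's formula gives $V\le Cx$, $\hat v-v=G+O(\delta|G|)$, and
$$
w=W+\{1+O(\delta)\}|G|^2/2,\qquad k(\hat v)-x^2/2=w-N+O(\delta x|G|).
$$
On $E$, the radial derivative of $k$ between $\hat v$ and $\Lambda$ is at least $x/2$. Hence, on $E$,
$$
r\le C(w/x+\delta V),\qquad \Xi e^{-w}\le Ce^{-w/2+C\delta^2V^2},\qquad|W|\le w+V^2 .
$$

The sums $G$ and $N/(\delta x)$ have bounded variances and summands of size $O(1/x)$. Bernstein's inequality and the halving argument used for (S.5) give
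$$
Q_v(|W|\le L,\ V\ge z)\le C(1+L)e^{-cz^2}/x,\qquad L\ge0,\ 0\le z\le Cx .\tag{S.11}
$$
Sum this bound over unit cells in $(w,V)$. The contribution of $\{|W|+V>L\}$ to (S.10) then tends to zero as $L\to\infty$, uniformly in large $n$.

Now consider $\{|W|+V\le L\}$ with $L$ fixed. There $\mathcal G$ implies $\mathcal G'$ for large $n$, since $|\nabla f(0)|\le|G|+(1+2\delta)x$. By the Cauchy–Schwarz inequality, $Q_v(\mathcal G^c)\le e^{-x^2}$. Moreover, $v^{\mathsf T}G=W-N=o(x)$. On $\mathcal G$ we therefore have
$$
w=W+|G_\perp|^2/2+o(1),
$$
where $G_\perp$ is the component of $G$ orthogonal to $v$. In addition, $\Xi\to1$ on this part of $E$.

The vector $(W/x,G_\perp)$ has covariance tending to $I$ and summands of size $o(1/x)$. By the Berry–Esseen theorem, $x$ times the law of $(W,G_\perp)$ converges on bounded rectangles to $(2\pi)^{-1/2}\,\mathrm{Leb}\otimes N(0,I_{d-1})$. For every real $b$,
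$$
\int e^{-(y+b)}1(y+b\ge0)\,dy=1 .
$$
Let $n\to\infty$ and then $L\to\infty$, using (S.11) to remove the restriction on $V$. This proves (S.10).

**Step 4: large observations.** Choose $T$ with $T/n^{1/q}\to\infty$ and $\tau T\to0$. Then
$$
n\,\mathbb E(1+\tau|X|)1(|X|>T)\to0 .
$$
Replace each $X_i$ with $|X_i|>T$ by an independent draw from the law of $X$ given $|X|\le T$. Subtract the common mean, which is $o\{1/(n\tau)\}$, to obtain $Y_i$. Steps 1–3 apply to these vectors. They are independent of
$$
\zeta=\sum_i1(|X_i|>T)\log(2+6\tau|X_i|),
$$
and we have $\mathbb Ee^\zeta\to1$ and $\mathbb P(\zeta=0)\to1$.

For a nonrandom $\varepsilon_n\to0$ and all $|t|\le3\tau$, we have $F_X(t)\le F_Y(t)+\zeta+\varepsilon_n$. When $\zeta=0$, also $F_X(t)\ge F_Y(t)-\varepsilon_n$. The second inequality, used on $\mathcal G'$, gives the lower bound in the theorem.

For the upper bound, work on $\mathcal G'$. If $\zeta<x^2/2$, then $F_X<0$ on $|t|=3\tau$, so its maximum is attained inside that sphere. Thus $\ell_X\ge x^2$ implies $\ell_Y\ge x^2-2\zeta-2\varepsilon_n$. This implication is trivial if $\zeta\ge x^2/2$. Steps 1–3 and the case of bounded $x$ apply uniformly to all thresholds up to $x^2$. Conditioning on $\zeta$ and using (S.9), we obtain
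$$
\mathbb P(\ell_X\ge x^2)\le\{1+o(1)\}\,\mathbb Ee^\zeta\,\mathbb P(\chi_d^2\ge x^2).\qquad∎
$$

### Proof of Theorem 5

Rescale so that $\operatorname{var}\xi=1$, and let $\bar\Phi(x)=\alpha_n$. Choose $T$ as in Step 4 above. Then $\max_i|\xi_i|\le T$ with probability tending to one.

If $\theta\ge2\tau$, then
$$
F(\tau)\ge\sum_i\log\{1+\tau(2\tau+\xi_i)\}=\{3/2+o_p(1)\}x^2,
$$
so the power of the empirical likelihood test tends to one.

If $\theta<2\tau$, replace the law of $X$ by its conditional law $Q$ given $|\xi|\le T$. This changes every power by $o(1)$. Uniformly for $|t|\le3\tau$,
$$
\mathbb E_Q\{X/(1+tX)\}=\theta-t+o(\tau),
$$
so the left side vanishes at some $\lambda=\theta+o(\tau)$. Then $dP_*=dQ/(1+\lambda X)$ is a probability law with mean zero. Its density with respect to $Q$ tends to one uniformly, so $P_*\in\mathcal M_q(B)$ for large $n$.

The likelihood ratio of the sample for $Q$ against $P_*$ is $e^{F(\lambda)}$. Therefore
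$$
\mathbb E_Q\phi_n\le Q\{F(\lambda)\ge x^2/2\}+e^{x^2/2}\,\mathbb E_{P_*}\phi_n .
$$
The last term is $O(1/x)$. If $\lambda\ge0$, the first term is at most $Q(R\ge x)$ by (2.1). If $\lambda<0$, then both $\theta$ and $\lambda$ are $o(\tau)$, and Markov's inequality bounds the first term by $e^{-x^2/2}(1+\lambda\mathbb E_QX)^n\to0$. ∎
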